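\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title[The 0-1 law for random $\h^\infty$-interpolation]{The 0-1 law for random $\h^\infty$-interpolating sequences in the polydisc and the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the 0-1 law for a sequence with prescribed radii and independent uniform arguments to be interpolating for $\h^\infty(\D^d)$: it is the same as the law for weak separation. This closes the gap between the necessary condition and the sufficient condition of Dayan, Wick and Wu. The result holds in the unit ball and in every finite product of balls, and extends to unions of $M$ interpolating sequences. It rests on a deterministic theorem: a sequence of distinct points is interpolating if the hyperbolic distance from its $n$th point to the others exceeds a fixed multiple of $\log\log n$. In the ball our multiple is sharp. We also answer the two questions posed by Dayan, Wick and Wu, on uniform separation and on Hilbert--Schmidt Grammians.
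\end{abstract}

\maketitle

\section{Introduction}

A sequence $Z=(z_n)_{n\ge1}$ in a domain $X$ is \emph{interpolating} if every bounded sequence of complex numbers has the form $(f(z_n))_{n\geq1}$ with $f\in\h^\infty(X)$. In the unit disc $\D$, Carleson \cite{Car58,Car62} described these sequences in two ways: by uniform separation, and by weak separation together with a Carleson measure condition. If the moduli of the points are fixed and their arguments are independent and uniformly distributed, the description simplifies. By the work of Cochran \cite{Coc} and Rudowicz \cite{Rud}, such a sequence is almost surely interpolating exactly when it is almost surely weakly separated. We prove that the same is true in the polydisc and in the ball, where Carleson's theorem is not available.

To treat both domains at once, let
\[
X=\B_{d_1}\times\dots\times\B_{d_s},\qquad d=d_1+\dots+d_s,
\]
where $\B_{d_i}$ is the unit ball of $\C^{d_i}$. The polydisc $\D^d$ is the case $s=d$, and the ball $\B_d$ is the case $s=1$. Points are written $z=(z^1,\dots,z^s)$. The Gleason distance of $X$ is $\rho_G(z,w)=\max_i\rho(z^i,w^i)$, where $\rho$ is the pseudo-hyperbolic distance. We will mostly work with
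\begin{equation}\label{eq:kappa}
\kappa(z,w):=1-\rho_G(z,w)^2=\min_{1\le i\le s}\frac{(1-|z^i|^2)(1-|w^i|^2)}{|1-\langle z^i,w^i\rangle|^2}.
\end{equation}
The sequence $Z$ is called
\begin{itemize}
\item \emph{weakly separated} if $\inf_{n\neq j}\rho_G(z_n,z_j)>0$;
\item \emph{uniformly separated} if $\inf_n\prod_{j\ne n}\rho_G(z_n,z_j)>0$.
\end{itemize}
Weak separation is necessary for interpolation. Uniform separation is sufficient in the ball, by Berndtsson \cite{Ber}, and in the polydisc, by Berndtsson, Chang and Lin \cite{BCL}. For $d\ge2$ it is not necessary.

We now describe the random model. Let $\sigma$ be the product of the normalized surface measures on $\Sp=\partial\B_{d_1}\times\dots\times\partial\B_{d_s}$, and let $(\xi_n)_{n\geq1}$ be independent with law $\sigma$. Given radii $r_n\in[0,1)^s$, the associated \emph{random sequence} $\Lambda=(\lambda_n)_{n\geq 1}$ is
\[
\lambda_n=(r_n^1\xi_n^1,\dots,r_n^s\xi_n^s).
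\]
For $m\in\N^s$, where $\N=\{0,1,\dots\}$, put
\[
I_m=\{z\in X: 2^{-m_i-1}<1-|z^i|\le2^{-m_i}\text{ for all }i\},\qquad N_m=\#\{n:\lambda_n\in I_m\}.
\]
The numbers $N_m$ are not random. We assume that they are finite, and that no $r_n$ is the zero vector, so that the points $\lambda_n$ are almost surely distinct. We write
\[
|m|=\sum_i m_i,\qquad [m]=\sum_id_im_i,\qquad \|m\|=\max_i|m_i|.
\]
Thus $[m]=|m|$ in the polydisc and $[m]=dm$ in the ball.

Dayan, Wick and Wu proved the following \cite[Theorem 1.3 and Corollary 1.4]{DWW}.

\begin{theo}[Dayan, Wick and Wu]\label{theo:dww}
Let $\Lambda$ be a random sequence in $\D^d$.
\begin{itemize}
\item[(i)] $\Lambda$ is weakly separated with probability $1$ if $\sum_mN_m^22^{-|m|}<\infty$, and with probability $0$ otherwise.
\item[(ii)] If $\sum_mN_m^{1+1/d}2^{-|m|/d}<\infty$, then $\Lambda$ is almost surely uniformly separated, and hence interpolating.
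\end{itemize}
\end{theo}

When $N_m\simeq2^{\alpha|m|}$, this leaves interpolation undecided for $\frac1{d+1}\le\alpha<\frac12$. They found the 0-1 law for interpolation in $\h^2(\D^d)$ and left the one for $\h^\infty(\D^d)$ open. Later, Chalmoukis, Dayan and Lamberti \cite{CDL} obtained the laws for Carleson measures in the polydisc and the ball, and for unions of $M$ weakly separated sequences in the polydisc. In the ball, separation and Hardy space questions had been studied by Massaneda \cite{Mas}; see the accounts in \cite{DWW,CDL}. To our knowledge, the law for $\h^\infty$ has not been determined in either domain for $d\geq2$. Our main result gives it.

\begin{theo}\label{theo:main}
Let $\Lambda$ be a random sequence in $X$, let $M\ge1$ be an integer, and put
\[
\Sigma_M:=\sum_{m\in\N^s}N_m^{M+1}2^{-M[m]}.
\]
Then
\[
\p(\Lambda\text{ is a union of $M$ interpolating sequences})=
\begin{cases}1&\text{if }\Sigma_M<\infty,\\ 0&\text{if }\Sigma_M=\infty.\end{cases}
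\]
In particular, $\Lambda$ is almost surely interpolating for $\h^\infty(\D^d)$ if and only if $\sum_mN_m^22^{-|m|}<\infty$, and for $\h^\infty(\B_d)$ if and only if $\sum_mN_m^22^{-dm}<\infty$.
\end{theo}

\begin{coro}\label{coro:finite}
If $N_m\le C2^{(1-\varepsilon)[m]}$ for some $C,\varepsilon>0$, then $\Lambda$ is almost surely a finite union of interpolating sequences. Otherwise, almost surely it is not.
\end{coro}

In the polydisc and the ball, this growth condition is the law found in \cite{CDL} for $\Lambda$ to generate a Carleson measure for the Hardy space. So, almost surely, the Carleson sequences are the finite unions of interpolating sequences, as in one variable.

Theorem \ref{theo:main} cannot be reached through uniform separation, as Theorem \ref{theo:uniform} below shows. We use instead a new sufficient condition, which involves only the distance from each point to its nearest neighbour. For a sequence $Z$ put
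\[
\kappa_n:=\sup_{j\ne n}\kappa(z_n,z_j).
\]

\begin{theo}\label{theo:det}
Let $Z$ be a sequence of distinct points of $X$. If
\begin{equation}\label{eq:loglog}
\kappa_n=O\big((\log n)^{-a}\big)
\end{equation}
for some $a>s(s+1)$, then $Z$ is interpolating. On the other hand, every $X$ contains a sequence of distinct points that satisfies \eqref{eq:loglog} with $a=2$ and is not interpolating.
\end{theo}

In terms of the hyperbolic distance $\operatorname{artanh}\rho_G$, condition \eqref{eq:loglog} says that $z_n$ lies at distance at least $\frac a2\log\log n-C$ from the other points. In the ball, of any dimension, the range $a>2$ is therefore sharp. For $s\geq2$ we do not know the best exponent.

A recent sufficient condition of a related kind is due to Maletzki \cite[Theorem 1.1]{Mal}. It is valid in all dual uniform algebras and reads $\sum_n(1-\delta_n)^{1/3}<\infty$, where $\delta_n=\prod_{j\neq n}\rho_G(z_n,z_j)$. On $X$ it implies both uniform separation and $\sum_n\kappa_n^{1/3}<\infty$, so it is much more restrictive than \eqref{eq:loglog}.

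Theorem \ref{theo:det} gives a positive answer to \cite[Question 2]{DWW}, which is the Hilbert--Schmidt case of the next statement. For $d=1$ see \cite{GMPW}.

\begin{coro}\label{coro:schatten}
Let $Z$ be a sequence of distinct points of $\D^d$, and let $G$ be the Grammian of the normalized Szeg\H{o} kernels at these points. If $G-Id$ belongs to a Schatten class $\mathcal S_q$ with $q<\infty$, then $Z$ is interpolating for $\h^\infty(\D^d)$.
\end{coro}

Finally, we replace the sufficient condition in Theorem \ref{theo:dww}(ii) by the exact law.

\begin{theo}\label{theo:uniform}
A random sequence in $X$ is uniformly separated with probability $1$ if
\[
\sum_{m}N_m^22^{-[m]}<\infty\qquad\text{and}\qquad\sum_{m}N_m2^{-\|m\|}<\infty,
\]
and with probability $0$ if either series diverges.
\end{theo}

For $d\geq2$ the first condition does not imply the second. Hence almost sure weak separation does not imply almost sure uniform separation. This answers \cite[Question 1]{DWW}, which is also discussed in \cite{CDL}. The relation between uniform separation and Blaschke-type conditions in the polydisc is studied in \cite{Mal} as well; our proof does not use that work.

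Some ingredients of the proof of Theorem \ref{theo:det} have a history. The telescoping product in Section \ref{sec:all} is a variant of Jones's interpolation formula \cite{Jon}, which also underlies \cite{Ber}. Sums of high powers of kernels are a standard device at a single scale; see for instance \cite{CD}. Lemma \ref{lemma:peak} is modelled on Varopoulos's theorem on unions of interpolating sets \cite{Var}. The new step is to use one damping function for a whole group of points, rather than one for each point. Its size at the earlier points is controlled by the separation of the group, however many points the group contains.

Section \ref{sec:pre} collects the tools. Section \ref{sec:det} proves Theorem \ref{theo:det} and Corollary \ref{coro:schatten}. Section \ref{sec:random} proves Theorems \ref{theo:main} and \ref{theo:uniform}.

\section{Preliminary Results}\label{sec:pre}

The constants implied by $\lesssim$ and $\simeq$ may depend on $X$ and on parameters that have been fixed, such as $M$.

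\subsection{Deterministic tools}

For $w\in X$, let $\hat w$ be a point of $\Sp$ with $w^i=|w^i|\hat w^i$ for all $i$. Any choice will do when some $w^i$ vanishes. For $m\in\N^s$ and $x,y\in\overline X$ put
\[
D_m(x,y):=\max_i2^{m_i}|1-\langle x^i,y^i\rangle|.
\]
If $w\in I_m$, then $D_m(w,\hat w)\le1$. By \cite[Proposition 5.1.2]{Rudin}, $D_m^{1/2}$ satisfies the triangle inequality on $\overline X$. In particular,
\begin{equation}\label{eq:chain}
D_m(x_0,x_3)\le9\max\{D_m(x_0,x_1),D_m(x_1,x_2),D_m(x_2,x_3)\}.
\end{equation}
For $\zeta\in\Sp$ and $T>0$ let $Q_m(\zeta,T)=\{\xi\in\Sp:D_m(\xi,\zeta)\le T\}$. The measure of this set does not depend on $\zeta$, and by \cite[Proposition 5.1.4]{Rudin}
\begin{equation}\label{eq:volume}
v_m(T):=\sigma(Q_m(\zeta,T))\simeq\prod_i\min\{1,T2^{-m_i}\}^{d_i}.
\end{equation}
Hence $v_m(LT)\lesssim L^dv_m(T)$ for $L\geq1$. Also $v_m(T)\lesssim T^d2^{-[m]}$, and the two sides are comparable when $T\le1$.

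\begin{lemma}\label{lemma:geom}
Let $w\in I_m$ and $z\in I_k$.
\begin{itemize}
\item[(i)] If $|k|\le|m|$, $T\ge1$ and $D_m(z,\hat w)\le T$, then $\kappa(z,w)\ge2^{-s-3}T^{-s-1}$.
\item[(ii)] If $\kappa(z,w)\ge t>0$, then $\|k-m\|\le\log_2(8/t)$ and $D_m(\hat z,\hat w)\le72/t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each $i$ we have $2^{-k_i-1}<1-|z^i|\le T2^{-m_i}$, so $2^{m_i-k_i}\le2T$. Since $|k|\le|m|$,
\[
2^{k_i-m_i}\le\prod_{l\ne i}2^{m_l-k_l}\le(2T)^{s-1}.
\]
Moreover $|1-\langle z^i,w^i\rangle|\le|1-\langle z^i,\hat w^i\rangle|+1-|w^i|\le2T2^{-m_i}$. By \eqref{eq:kappa},
\[
\kappa(z,w)\ge\min_i\frac{2^{m_i-k_i}}{16T^2}\ge2^{-s-3}T^{-s-1}.
\]

(ii) Since $|1-\langle z^i,w^i\rangle|\geq\max\{1-|z^i|,1-|w^i|\}$, formula \eqref{eq:kappa} gives $t\le8\cdot2^{-|k_i-m_i|}$ for every $i$. It then also gives
\[
|1-\langle z^i,w^i\rangle|^2\le4t^{-1}2^{-k_i-m_i}\le32t^{-2}2^{-2m_i}.
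\]
Thus $D_m(\hat z,z)$, $D_m(z,w)$ and $D_m(w,\hat w)$ are all at most $8/t$, and \eqref{eq:chain} applies.
\end{proof}

Recall that $\rho_G(z,w)$ is the maximum of $|f(w)|$ over all $f\in\h^\infty(X)$ with $\|f\|_\infty\le1$ and $f(z)=0$. The upper bound is the Schwarz lemma, and it is attained by a linear functional composed with an automorphism of one factor. Together with the open mapping theorem, this shows that interpolating sequences are weakly separated. The next lemma is a partial converse. Its hypothesis does not ask $f_n$ to be small at any other point of $Z$.

\begin{lemma}\label{lemma:peak}
Let $Z$ be weakly separated. Suppose there is a constant $B$ such that, for every $N$, there are $f_1,\dots,f_N\in\h^\infty(X)$ with
\[
f_n(z_n)=1\quad(n\le N),\qquad\sum_{n\le N}|f_n|\le B\quad\text{on }X.
\]
Then $Z$ is interpolating.
\end{lemma}

\begin{proof}
Let $\delta=\inf_{n\ne j}\rho_G(z_n,z_j)$. For $n\neq j$ choose $h_{nj}\in\h^\infty(X)$ with $h_{nj}(z_n)=0$, $h_{nj}(z_j)=1$ and $\|h_{nj}\|_\infty\le1/\delta$. Put
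\[
g_n=f_n\prod_{j\le N,\ j\ne n}(1-h_{nj}f_j).
\]
Then $g_n(z_n)=1$, and $g_n(z_j)=0$ for $j\le N$ with $j\ne n$. Moreover $|g_n|\le e^{B/\delta}|f_n|$. If $|c_n|\le1$ for all $n$, the function $\sum_{n\le N}c_ng_n$ takes the value $c_n$ at $z_n$ for $n\le N$, and it is bounded by $Be^{B/\delta}$. Let $N\to\infty$ and use Montel's theorem.
\end{proof}

\subsection{Random tools}

We always take $\hat\lambda_n=\xi_n$. For $0<t\le1$, let $E_n(t,M)$ be the event that $\kappa(\lambda_n,\lambda_j)>t$ for at least $M$ indices $j\ne n$.

\begin{lemma}\label{lemma:neighbours}
If $\lambda_n\in I_m$, then
\begin{equation}\label{eq:En}
\p(E_n(t,M))\lesssim\Big(t^{-d}2^{-[m]}\sum_{\|k-m\|\le\log_2(8/t)}N_k\Big)^M.
\end{equation}
Consequently,
\begin{equation}\label{eq:Ensum}
\sum_n\p(E_n(t,M))\lesssim t^{-(2d+1)M}\,\Sigma_M.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:geom}(ii), the inequality $\kappa(\lambda_n,\lambda_j)>t$ requires that $\lambda_j\in I_k$ with $\|k-m\|\le\log_2(8/t)$, and that $\xi_j\in Q_m(\xi_n,72/t)$. Given $\xi_n$, the latter events are independent, each of probability $v_m(72/t)\lesssim t^{-d}2^{-[m]}$. A union bound over sets of $M$ indices gives \eqref{eq:En}.

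Call $k$ and $m$ \emph{close} if $\|k-m\|\le\log_2(8/t)$. Each multi-index is close to at most $K\lesssim1/t$ multi-indices, and $2^{[k]-[m]}\le(8/t)^d$ when $k$ and $m$ are close. Put $a_m=N_m2^{-M[m]/(M+1)}$, so that $\Sigma_M=\sum_ma_m^{M+1}$. For close $k$ and $m$,
\[
N_m\big(2^{-[m]}N_k\big)^M=a_ma_k^M\,2^{\frac{M^2}{M+1}([k]-[m])}\le(8/t)^{dM}\big(a_m^{M+1}+a_k^{M+1}\big).
\]
By H\"older's inequality, the sum in \eqref{eq:En} satisfies $(\sum_kN_k)^M\le K^{M-1}\sum_kN_k^M$. Summing over $n$ therefore gives $\sum_n\p(E_n(t,M))\lesssim t^{-2dM}K^M\Sigma_M$, which implies \eqref{eq:Ensum}.
\end{proof}

The next lemma is known for the polydisc \cite[Theorem 1.2]{CDL} and the ball \cite{Mas}. We include a proof that covers every $X$.

\begin{lemma}\label{lemma:clusters}
If $\Sigma_M=\infty$, then almost surely $\Lambda$ contains sets of $M+1$ points of arbitrarily small $\rho_G$-diameter.
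\end{lemma}

\begin{proof}
Fix an integer $L\geq3$ and let $\eta=1/L$. Constants in this proof may depend on $L$. Cutting each interval $(2^{-m_i-1},2^{-m_i}]$ into $L$ equal parts divides the radii allowed in $I_m$ into $L^s$ boxes.

Suppose that $z,w\in I_m$ have radii in the same box and that $D_m(\hat z,\hat w)\le4\eta$. Write $r=|z^i|$ and $r'=|w^i|$. Then $1-rr'>2^{-m_i-1}$, so
\begin{gather*}
|1-\langle z^i,w^i\rangle|\le1-rr'+4\eta2^{-m_i}\le(1+8\eta)(1-rr'),\\
(1-r^2)(1-r'^2)=(1-rr')^2-(r-r')^2\ge(1-4\eta^2)(1-rr')^2.
\end{gather*}
Hence $\kappa(z,w)\ge(1-4\eta^2)(1+8\eta)^{-2}$, which tends to $1$ as $L\to\infty$. It thus suffices to show that, almost surely, some $M+1$ points of $\Lambda$ are pairwise in this position.

Let $q_m=v_m(\eta)\simeq2^{-[m]}$. Choose a set $J_m$ of
\[
n_m=\min\{\lceil N_m/L^s\rceil,\lfloor1/q_m\rfloor\}
\]
indices whose radii lie in one box of $I_m$. Let $Y_m$ be the number of sets $J\subset J_m$ with $M+1$ elements such that $\xi_j\in Q_m(\xi_{\min J},\eta)$ for all $j\in J$. By the triangle inequality, any such $J$ gives the required points. We have
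\[
\mu_m:=\E Y_m=\binom{n_m}{M+1}q_m^M.
\]
The series $\sum_mn_m^{M+1}q_m^M$ diverges. Indeed, either $n_m=\lfloor1/q_m\rfloor$ for infinitely many $m$, and those terms are bounded below, or the series can be compared with $\Sigma_M$. Its terms with $n_m\le M$ have a finite sum, so $\sum_m\mu_m=\infty$.

Disjoint sets $J,J'$ give independent events. Suppose that $J$ and $J'$ share $l\ge1$ indices and are both counted by $Y_m$. Then every $\xi_j$ with $j\in J\cup J'$ lies in $Q_m(\xi_{j_0},4\eta)$, where $j_0=\min(J\cap J')$. This has probability $\lesssim q_m^{2M+1-l}$. The number of pairs sharing $l$ indices is $\lesssim\binom{n_m}{M+1}n_m^{M+1-l}$. Since $n_mq_m\le1$, we obtain $\E Y_m^2\le\mu_m^2+C\mu_m$. By the Cauchy--Schwarz inequality, $\p(Y_m>0)\ge\mu_m/(\mu_m+C)$. These probabilities have an infinite sum and the $Y_m$ are independent, so the Borel--Cantelli lemma finishes the proof.
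\end{proof}

\section{A Separation Condition for Interpolation}\label{sec:det}

In this section $Z$ is a sequence of distinct points of $X$, which we also regard as a set. Let $c_0=2^{-s-3}9^{-s-1}$. For $T\ge1$, we say that $w\in Z$ is \emph{$T$-isolated} if
\[
\kappa(z,w)<c_0T^{-s-1}\qquad\text{for all }z\in Z\setminus\{w\}.
\]

\subsection{One Scale}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:group}
Let $0<\beta<1$. There are constants $C_1,T_0\geq1$, depending only on $X$ and $\beta$, with the following property. Let $T\ge T_0$ and $\theta=C_1T^{-\beta}$, and let $\Gamma\subset Z\cap I_m$ be a finite nonempty set of $T$-isolated points. Then there are holomorphic functions $u$ and $\psi_w$, $w\in\Gamma$, on $X$ such that:
\begin{itemize}
\item[(a)] $\sum_{w\in\Gamma}|\psi_w|\le2$ on $X$, and $|\psi_w(w)|\ge1/2$ for $w\in\Gamma$;
\item[(b)] $|u|^2+|1-u|^2\le1$ on $X$;
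\item[(c)] $|u(w)|\ge1/(s+3)$ for $w\in\Gamma$;
\item[(d)] if $z\in(Z\setminus\Gamma)\cap I_k$ and $|k|\le|m|$, then
\[
|u(z)|\le\min\big\{\theta,\ 10\,(\#\Gamma)\,2^{-\|m-k\|/s}\big\}.
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: packing.} Lemma \ref{lemma:geom}(i), applied with $9T$ in place of $T$, shows that
\begin{equation}\label{eq:outside}
D_m(z,\hat w)>9T\qquad\text{if }w\in\Gamma,\ z\in Z\cap I_k,\ z\ne w,\ |k|\le|m|.
\end{equation}
For $w\in\Gamma$ let $U_w=\{x\in\overline X:D_m(x,\hat w)\le T\}$, so that $w\in U_w$. These sets are pairwise disjoint. Indeed, if $x\in U_w\cap U_z$ with $z\neq w$ in $\Gamma$, then \eqref{eq:chain} applied to $z,\hat z,x,\hat w$ contradicts \eqref{eq:outside}.

We claim that, for $x\in X$ and $L\ge1$,
\begin{equation}\label{eq:count}
\#\{w\in\Gamma:D_m(x,\hat w)\le LT\}\lesssim L^d.
\end{equation}
Let $w_0$ be one of the points counted. For each point $w$ counted, \eqref{eq:chain} shows that $Q_m(\hat w,T)=U_w\cap\Sp$ is contained in $Q_m(\hat w_0,9LT)$. These sets are disjoint, so there are at most $v_m(9LT)/v_m(T)\lesssim L^d$ of them.

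\emph{Step 2: the functions $\psi_w$.} Fix an integer $p>d$ with $(1-\beta)p\ge\beta$, and let $\tau=T^{-\beta}$. Define
\[
A_w^i(x)=2^{m_i}\big(1-\langle x^i,\hat w^i\rangle\big),\qquad\psi_w=\prod_{i=1}^s(1+\tau A_w^i)^{-p}.
\]
We have $\re A_w^i(x)\ge2^{m_i}(1-|x^i|)>0$ on $X$, and $A_w^i(w)\in(0,1]$. Therefore
\[
|\psi_w(x)|\le\min\big\{1,(\tau D_m(x,\hat w))^{-p}\big\},\qquad1-ps\tau\le\psi_w(w)\le1.
\]
Group the points $w$ according to the integer $l\geq0$ for which $2^lT<D_m(x,\hat w)\le2^{l+1}T$. By \eqref{eq:count},
\begin{equation}\label{eq:tail}
\sum_{w\in\Gamma:\ x\notin U_w}|\psi_w(x)|\lesssim\sum_{l\ge0}2^{ld}(\tau2^lT)^{-p}\lesssim T^{-(1-\beta)p}\le\tau.
\end{equation}
Choose $C_1$ so large that both $ps\tau$ and the left side of \eqref{eq:tail} are at most $\theta/2$. Then choose $T_0$ so that $\theta\le1/2$. Each $x$ lies in at most one $U_w$, so $\sum_w|\psi_w|\le1+\theta$, and (a) follows. The function $P=\sum_{w\in\Gamma}\psi_w$ satisfies
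\begin{equation}\label{eq:P}
|P|\le1+\theta\ \text{ on }X,\qquad|1-P(w)|\le\theta\ \text{ for }w\in\Gamma,\qquad|P(z)|\le\theta.
\end{equation}
Here and in the rest of the proof, $z$ is a point as in (d). The last inequality holds because, by \eqref{eq:outside}, $z$ lies in none of the sets $U_w$.

\emph{Step 3: the function $u$.} Put
\[
R=\frac{1+\theta-P}{\theta},\qquad V=\sum_{w\in\Gamma}\frac1{A_w^1+\dots+A_w^s}.
\]
By \eqref{eq:P},
\[
\re R\ge0\ \text{ and }\ |R|\le\frac3\theta\ \text{ on }X,\qquad|R(w)|\le2\ \text{ for }w\in\Gamma,\qquad\re R(z)\ge\frac1\theta.
\]
Every term of $V$ has positive real part. Hence $V$ has no zeros and $\re(1/V)>0$. At a point $w\in\Gamma$, the term indexed by $w$ is real and at least $1/s$, so $|V(w)|\ge1/s$. Define
\[
W=R+\frac1V,\qquad u=\frac1{1+W}.
\]
Since $\re W\geq0$,
\[
|u|^2+|1-u|^2=\frac{1+|W|^2}{|1+W|^2}\le1,
\]
which is (b). For $w\in\Gamma$ we have $|1+W(w)|\le s+3$, which is (c).

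It remains to prove (d). First, $|1+W(z)|\ge\re R(z)\ge1/\theta$, so $|u(z)|\le\theta$. Using the same bound again,
\[
\frac1{|V(z)|}\le|1+W(z)|+1+|R(z)|\le|1+W(z)|+\frac4\theta\le5|1+W(z)|,
\]
so $|u(z)|\le5|V(z)|$. Let $h=\max_i(m_i-k_i)$. For every $w\in\Gamma$,
\[
\re\sum_iA_w^i(z)\ge\max_i2^{m_i}(1-|z^i|)\ge2^{h-1},
\]
and thus $|u(z)|\le10\,(\#\Gamma)\,2^{-h}$. Finally, $|k|\le|m|$ implies that $h\ge0$ and that $k_i-m_i\le(s-1)h$ for all $i$. Hence $\|m-k\|\le sh$, and (d) follows.
\end{proof}

\subsection{All Scales}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{theo:det}, first part]
The points of $Z$ are distinct and $\kappa_n\to0$, so $Z$ is weakly separated. We verify the other hypothesis of Lemma \ref{lemma:peak}. Constants may now depend on $a$ and on the constant in \eqref{eq:loglog}.

Choose $\beta<1$ such that $\gamma:=\beta a/(s+1)>s$. For $b\in\N$ let
\[
Z_b=\{z_n:2^{2^b}\le n<2^{2^{b+1}}\}.
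\]
By \eqref{eq:loglog}, $\kappa_n\lesssim2^{-ab}$ when $z_n\in Z_b$. Hence there is $c>0$ such that, for all large $b$, every point of $Z_b$ is $T_b$-isolated, where $T_b=c\,2^{ab/(s+1)}\geq T_0$. Put $\theta_b=C_1T_b^{-\beta}\simeq2^{-\gamma b}$ and
\[
e_b=\sum_{\nu\in\Z^s}\min\big\{\theta_b,\ 10\cdot2^{2^{b+1}}2^{-\|\nu\|/s}\big\}.
\]
With $L_b=s\log_2(10\cdot2^{2^{b+1}}/\theta_b)\simeq2^b$, we have
\[
e_b=\theta_b\sum_{\nu\in\Z^s}\min\big\{1,2^{-(\|\nu\|-L_b)/s}\big\}\lesssim\theta_bL_b^s\lesssim2^{-(\gamma-s)b}.
\]
Fix $b_0$ so large that the above holds for $b\geq b_0$ and that $\sum_{b\ge b_0}e_b\le1/2$. Let $n_0=2^{2^{b_0}}$.

Now fix $N\geq n_0$. Partition $\{z_n:n_0\le n\le N\}$ into its nonempty intersections with the sets $Z_b\cap I_m$. List these groups as $\Gamma_1,\dots,\Gamma_K$, in an order along which $|m|$ does not decrease. Apply Proposition \ref{prop:group} to each $\Gamma_l$, with $T=T_b$ for the corresponding $b$. This gives functions $u_l$ and $\psi_w$, $w\in\Gamma_l$. For $w\in\Gamma_l$ define
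\[
F_w=\psi_w\,u_l^2\prod_{j>l}(1-u_j)^2.
\]
By (a) and (b), at every point of $X$,
\[
\sum_w|F_w|\le2\sum_{l=1}^K\big(1-|1-u_l|^2\big)\prod_{j>l}|1-u_j|^2\le2,
\]
because the last sum telescopes.

If $w\in\Gamma_l$ and $j>l$, then (d) applies to $u_j$ at the point $w$. Each pair $(b,m)$ corresponds to at most one group, and that group has fewer than $2^{2^{b+1}}$ points. Hence
\[
\sum_{j>l}|u_j(w)|\le\sum_{b\ge b_0}e_b\le\frac12,\qquad\text{so}\qquad\prod_{j>l}|1-u_j(w)|\ge\frac12.
\]
Together with (a) and (c), this gives $|F_w(w)|\ge\frac18(s+3)^{-2}$.

Put $f_n=F_{z_n}/F_{z_n}(z_n)$ for $n_0\le n\le N$, and $f_n\equiv1$ for $n<n_0$. Then $f_n(z_n)=1$ and
\[
\sum_{n\le N}|f_n|\le n_0+16(s+3)^2.
\]
This bound does not depend on $N$, so Lemma \ref{lemma:peak} shows that $Z$ is interpolating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:det}, second part]
The map $z\mapsto((z,0,\dots,0),0,\dots,0)$ embeds $\D$ holomorphically in $X$ and preserves $\kappa$. So it suffices to find an example in $\D$.

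For $l\ge3$ let $\varepsilon_l=(l!)^{-3}$, and place $n_l=\lceil(\varepsilon_l\,l\log l)^{-1}\rceil$ equally spaced points on the circle of radius $1-\varepsilon_l$. Enumerate the points circle by circle. Two points on the $l$th circle satisfy $|1-z\overline w|\geq|z-w|\gtrsim1/n_l$, so
\[
\kappa(z,w)\lesssim(\varepsilon_ln_l)^2\lesssim(l\log l)^{-2}.
\]
Two points on circles $l<l'$ satisfy $\kappa(z,w)\le4\varepsilon_{l'}/\varepsilon_l\le4(l')^{-3}$. Thus, if $z_n$ lies on the $l$th circle, then $\kappa_n\lesssim(l\log l)^{-2}$, while $\log n\lesssim l\log l$. This is \eqref{eq:loglog} with $a=2$. However,
\[
\sum_n(1-|z_n|)\ge\sum_{l\geq3}\frac1{l\log l}=\infty.
\]
So no nonzero bounded analytic function vanishes at every $z_n$ with $n\geq2$, and the sequence is not interpolating.
\end{proof}

The applications need only the following consequence.

\begin{coro}\label{coro:colour}
Let $Z$ be a sequence of distinct points of $X$, and let $t_n>0$ satisfy $\sum_nt_n^q<\infty$ for some $q\in(0,\infty)$. Suppose that, for each $n$, fewer than $M$ indices $j\ne n$ satisfy $\kappa(z_n,z_j)>t_n$. Then $Z$ is a union of $M$ interpolating sequences.
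\end{coro}

\begin{proof}
Reorder $Z$ so that $(t_n)$ is nonincreasing. Then $t_n\lesssim n^{-1/q}$. Colour the indices successively with $M$ colours, giving $n$ a colour not used by any $j<n$ with $\kappa(z_n,z_j)>t_n$. Distinct indices $n,j$ of the same colour satisfy $\kappa(z_n,z_j)\le t_{\max\{n,j\}}\le t_n$. If $n$ is the $l$th index of its colour, then $t_n\le t_l\lesssim l^{-1/q}$. Hence each infinite colour class satisfies \eqref{eq:loglog} for every $a$, and is interpolating. Finite classes are trivially interpolating.
\end{proof}

\subsection{Almost Orthogonal Grammians}

\begin{proof}[Proof of Corollary \ref{coro:schatten}]
We may assume that $q\ge2$. Let $H=G-Id$, and let $(\mathbf e_n)$ be the standard basis of $\ell^2$. The entries of $G$ satisfy
\[
|G_{jn}|^2=\prod_{i=1}^d\frac{(1-|z_n^i|^2)(1-|z_j^i|^2)}{|1-z_n^i\overline{z_j^i}|^2}\ge\kappa(z_n,z_j)^d,
\]
so $\kappa_n^{d/2}\le\|H\mathbf e_n\|$. By the spectral theorem and Jensen's inequality,
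\[
\sum_n\kappa_n^{dq/2}\le\sum_n\langle H^*H\mathbf e_n,\mathbf e_n\rangle^{q/2}\le\sum_n\langle(H^*H)^{q/2}\mathbf e_n,\mathbf e_n\rangle<\infty.
\]
Apply Corollary \ref{coro:colour} with $M=1$ and $t_n=\kappa_n$.
\end{proof}

\section{Random Sequences in the Polydisc and the Unit Ball}\label{sec:random}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $\Sigma_M<\infty$. Let $t_n$ be the smallest number $t\in\{1,\frac12,\frac14,\dots\}$ for which $E_n(t,M)$ does not occur. It exists because $0<\kappa\le1$ and $\Lambda$ is infinite. If $t_n=2^{-l}$, then $E_n(2^{-l-1},M)$ occurs. With $q=(2d+1)M+1$, estimate \eqref{eq:Ensum} gives
\[
\E\sum_nt_n^q\le\sum_{l\ge0}2^{-lq}\sum_n\p\big(E_n(2^{-l-1},M)\big)\lesssim\Sigma_M\sum_{l\ge0}2^{-l}<\infty.
\]
Thus, almost surely, $\sum_nt_n^q<\infty$ and the points of $\Lambda$ are distinct. By Corollary \ref{coro:colour}, $\Lambda$ is then a union of $M$ interpolating sequences.

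Suppose that $\Sigma_M=\infty$. By Lemma \ref{lemma:clusters}, almost surely $\Lambda$ contains sets of $M+1$ points of arbitrarily small diameter. If $\Lambda$ is covered by $M$ subsequences, then each such set has two points in the same subsequence. So one of the subsequences is not weakly separated, and hence not interpolating.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:finite}]
If $N_m\le C2^{(1-\varepsilon)[m]}$, then $\Sigma_M<\infty$ as soon as $(M+1)\varepsilon>1$. Conversely, $\Sigma_M<\infty$ implies $N_m\lesssim2^{M[m]/(M+1)}$. So if no bound of the stated form holds, then $\Sigma_M=\infty$ for every $M$. Theorem \ref{theo:main} gives both conclusions.
\end{proof}

\subsection{Uniform Separation}

By \eqref{eq:kappa}, a sequence is uniformly separated if and only if it is weakly separated and $\sup_n\sum_{j\ne n}\kappa(z_n,z_j)<\infty$.

\begin{proof}[Proof of Theorem \ref{theo:uniform}]
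Let $S=\sum_mN_m2^{-\|m\|}$. If $\Sigma_1=\infty$, then by Lemma \ref{lemma:clusters} the sequence is almost surely not weakly separated. For $\lambda_j\in I_k$, formula \eqref{eq:kappa} gives
\[
\kappa(\lambda_1,\lambda_j)\ge\tfrac18\min_i(1-r_1^i)\,2^{-\|k\|}.
\]
So if $S=\infty$, then $\sum_{j\neq1}\kappa(\lambda_1,\lambda_j)=\infty$ for every choice of the arguments.

Assume now that $\Sigma_1$ and $S$ are finite. By Theorem \ref{theo:main}, $\Lambda$ is almost surely weakly separated. Let $j\ne n$ and $\lambda_j\in I_k$. Choose $i$ with $k_i=\|k\|$, and write $r=r_n^i$ and $r'=r_j^i$. For a fixed unit vector $\zeta$, the powers of $\langle\,\cdot\,,\zeta\rangle$ are orthogonal on $\partial\B_{d_i}$ and have norm at most $1$. Expanding the $i$th denominator of \eqref{eq:kappa} in a geometric series, we get
\[
\E\big(\kappa(\lambda_n,\lambda_j)\mid\xi_n\big)\le\frac{(1-r^2)(1-r'^2)}{1-r^2r'^2}\le1-r'^2\le2\cdot2^{-\|k\|}.
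\]
Therefore
\begin{equation}\label{eq:mean}
\sum_{j\ne n}\E\big(\kappa(\lambda_n,\lambda_j)\mid\xi_n\big)\le2S.
\end{equation}

Let $\lambda_n\in I_m$ and put $t=(1+[m])^{-2}$. Let $Y_n$ be the sum of those terms $\kappa(\lambda_n,\lambda_j)$, $j\ne n$, that are at most $t$. Given $\xi_n$, the terms are independent. Since $e^x\le1+2x$ on $[0,1]$, \eqref{eq:mean} gives $\E e^{Y_n/t}\le e^{4S/t}$. Hence
\[
\p(Y_n>4S+1)\le e^{-1/t}.
\]
To control the larger terms, note that $N_k\lesssim2^{[k]/2}$, since $\Sigma_1<\infty$. By \eqref{eq:En} with $M=2$,
\[
\p(E_n(t,2))\lesssim\big(t^{-d}2^{-[m]}\cdot t^{-1}\cdot t^{-d/2}2^{[m]/2}\big)^2=t^{-3d-2}2^{-[m]}.
\]
Outside these two events, $\sum_{j\ne n}\kappa(\lambda_n,\lambda_j)\le4S+2$. Their probabilities, summed over $n$, are at most a constant times
\[
\sum_{m\in\N^s}2^{[m]/2}\Big(e^{-(1+[m])^2}+(1+[m])^{6d+4}2^{-[m]}\Big)<\infty.
\]
By the Borel--Cantelli lemma, almost surely $\sum_{j\ne n}\kappa(\lambda_n,\lambda_j)\le4S+2$ for all but finitely many $n$. By \eqref{eq:mean}, almost surely this sum is finite for every $n$. So $\Lambda$ is almost surely uniformly separated.
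\end{proof}

\begin{rem}
In $\D^d$ with $d\ge2$, take $N_{(l,\dots,l)}=\lfloor2^l/l\rfloor$ for $l\ge1$, and $N_m=0$ for all other $m$. Then $\Sigma_1\le\sum_ll^{-2}<\infty$, while $S=\infty$. This random sequence is almost surely interpolating, and it is never uniformly separated.
\end{rem}

\begin{rem}
In $\B_d$ with $d\ge2$, the condition $\sum_mN_m2^{-m}<\infty$ implies $\Sigma_1<\infty$, so by itself it is the law for uniform separation. For $d\geq3$ this is in \cite[Proposition 4.6]{DWW}. For $d=2$ it removes the factor $m+1$ from the sufficient condition given there.
\end{rem}

\end{document}
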